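\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\T{\mathcal{T}}

\begin{document}

\title{The Subcritical Survival Time of the Contact Process\\ on Random Graphs and Galton-Watson Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the infection rate $\lambda$ is small, the contact process on the Erd\H{o}s-R\'enyi graph $G(n,d/n)$ survives for a small power $n^\gamma$ of the number of vertices. Nguyen and Sly placed $\gamma$ between multiples of $\lambda^2/\log^2(1/\lambda)$ and $\lambda^2\log(1/\lambda)$, and asked for matching bounds. We prove upper and lower bounds on $\gamma$ that agree to three terms: as $\lambda\to0$,
$$\lambda^2/\gamma=2\log(1/\lambda)+2\log\log(1/\lambda)+\log(2/d)+o(1).$$
This is a special case of a formula for configuration models, which also gives the power law decay of the survival probability on Galton-Watson trees. The formula comes from weighing the lifetime of a star against the cost of passing the infection to the next one, without losing a constant in either exponent.
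\end{abstract}

\section{Introduction}

The state $\xi_t$ of the contact process on a graph is the set of infected vertices. An infected vertex recovers at rate 1 and sends the infection across each of its edges at rate $\lambda$. The model goes back to Harris \cite{Har}. We will make constant use of its graphical representation by arrows and recovery marks, and of its self-duality. Both are explained in Liggett's book \cite{Lig}.

On a graph with $n$ vertices the infection eventually disappears. Let $T_n$ be the time this takes when every vertex is infected at time 0. On random regular graphs $T_n=O(\log n)$ throughout the subcritical phase \cite{LS,MV}. Unbounded degrees change the picture, because rare dense regions hold the infection long after it has vanished elsewhere. Nguyen and Sly \cite{NS} proved that on $G(n,d/n)$, for small $\lambda$ and with high probability,
\begin{equation}\label{NSbd}
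n^{c\lambda^2/\log^2(1/\lambda)}\le T_n\le n^{C\lambda^2\log(1/\lambda)}.
\end{equation}
In the remark following their upper bound they pose the problem of finding matching bounds, logarithmic factor included. The purpose of this paper is to solve that problem. Throughout,
$$L=\log(1/\lambda),\qquad \eta=L^{-2}.$$

\subsection{Results for stars}

A star with $k$ leaves stays infected for a time that is exponential in $\lambda^2k$, see \cite{Pem,BBCS,CD}. Huang and Durrett \cite{HD} made this into a quantitative tool. By watching the star only while its center is infected, they found the constant in the exponent to within a factor of 2. They then compared the lifetime with the probability $(\lambda/(1+\lambda))^r$ of pushing the infection a distance $r$. Finer estimates for a single star are in \cite{HD2} and, for fixed $\lambda$, in \cite{Jo}.

We will make the same comparison for many stars at once. Let $H_{m,k}$ be a path of $m$ vertices with $k$ leaves attached to each.

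\begin{theorem}\label{string}
There is a constant $C$ with the following property. Let $\ep>0$, let $\lambda$ be small enough in terms of $\ep$, and suppose $x=\lambda^2k\ge(1+\ep)L$. Put
$$\rho=C\lambda^{-1}x^2e^{-(1-3\lambda)x}.$$
For all $m$ and $t$, the process on $H_{m,k}$ started from all vertices infected dies out by time $t$ with probability at most $(t+2)\rho^m$.
\end{theorem}

Strings of stars are also behind the lower bound in \eqref{NSbd}. What matters here are the constants. Each star adds about $\lambda^2k$ to the logarithm of the lifetime, and each link between stars subtracts about $L$.

To see which strings are best, let $\mu$ be the degree distribution, $\bar d$ its mean, and $I(k)=-\log\sum_{j\ge k}\mu_j$. We assume
\begin{equation}\label{hyp}
\liminf_{k\to\infty}I(k)/k>0,\qquad \lim_{k\to\infty}\frac{\log I(k)}{\log k}=\alpha\in[1,2).
\end{equation}
The Poisson, geometric and negative binomial distributions all have $\alpha=1$. A random graph on $n$ vertices contains a string of about $(\log n)/I(k)$ stars of degree $k$. This string lives for time $n$ to the power $(\lambda^2k-L)/I(k)$. Optimizing over $k$ leads us to define, for $\ep\in(0,1)$,
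\begin{equation}\label{gam}
\Gamma(a)=\sup_{k>a}\frac{k-a}{I(k)},\qquad
\gamma_\pm=(1\pm\eta)\,\lambda^2\,\Gamma\big((1\mp\ep)L/\lambda^2\big).
\end{equation}
The next two theorems say that no other structure does better.

\subsection{Galton-Watson trees}

Let $\T$ be the Galton-Watson tree in which the root $o$ has offspring distribution $\mu$, and every other vertex has $k-1$ children with probability $k\mu_k/\bar d$. If this tree is supercritical, the critical value of the contact process is 0 when $\mu$ is subexponential \cite{HD} and is positive when $\mu$ has an exponential tail \cite{BNNS}. In the second case one expects rare regions to make the survival probability decay like a power of time, which is known in physics as a Griffiths phase \cite{MJCO}. Let $\tau$ be the extinction time starting from the root, and let $P$ average over both the tree and the process.

\begin{theorem}\label{tree}
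Assume \eqref{hyp} and fix $\ep\in(0,1)$. If $\lambda$ is small enough, then for all large $t$
$$t^{-1/\gamma_-}\le P(\tau>t)\le t^{-1/\gamma_+}.$$
\end{theorem}

The upper bound is based on a recursion over subtrees. Bhamidi, Nam, Nguyen and Sly \cite{BNNS} introduced such a recursion by keeping a vertex infected until all of its subtrees are healthy. It was developed further in \cite{NNS}, and it charges a star $e^{\lambda k}$. Nguyen and Sly \cite{NS} improved this by discarding infections that are never passed on. A recent paper on critical values \cite{Eq} treats two classes of children differently and uses the weight $\lambda e^{\lambda^2k}$, up to a polynomial factor, in moments of order at most 2.

We need moments of order at least $c\lambda^{-2}$, and a recursion that has both constants of Theorem \ref{string}. To get it we let the subtrees relax for time $4L$, and then ask only that they never send the infection back to their parent.

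\subsection{Finite graphs}

In the configuration model the $n$ degrees are independent with distribution $\mu$, conditioned to have an even sum, and half-edges are paired at random. If $\mu$ lives on the odd integers we take $n$ even.

\begin{theorem}\label{graph}
Assume \eqref{hyp} and fix $\ep\in(0,1)$. If $\lambda$ is small enough, then on the configuration model
$$P(n^{\gamma_-}\le T_n\le n^{\gamma_+})\to1\quad\hbox{as $n\to\infty$.}$$
\end{theorem}

\begin{theorem}\label{ER}
Fix $d>1$ and $\delta>0$. If $\lambda$ is small enough, then on $G(n,d/n)$, with probability tending to 1,
$$\left|\frac{\lambda^2\log n}{\log T_n}-2L-2\log L-\log(2/d)\right|\le\delta.$$
\end{theorem}

\begin{proof}
A property that holds with high probability in the configuration model with Poisson($d$) degrees also holds with high probability in $G(n,d/n)$, see \cite[Section 2.2]{NNS}. In the Poisson case $I(k)=k\log(k/d)-k+O(\log k)$. Write $k=ta$ and $\ell=\log(a/d)-1$. As $a\to\infty$, uniformly in $t>1$,
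$$\frac{I(k)}{k-a}=\frac{t}{t-1}\big(\ell+\log t+o(1)\big)\ge \ell+\log t+\frac{\ell}{t}+o(1)\ge\ell+\log\ell+1+o(1).$$
Equality holds up to $o(1)$ when $t\sim\ell$. Hence $1/\Gamma(a)=\log(a/d)+\log\log a+o(1)$. Now put $a=(1\pm\ep)L/\lambda^2$ with $\ep$ small and use Theorem \ref{graph}.
\end{proof}

Thus the exponent is asymptotic to $\lambda^2/2L$, and neither bound in \eqref{NSbd} has the right order. The optimal strings consist of stars of degree about $2L^2/\lambda^2$.

Other tails give other answers. Letting $\lambda\to0$ and then $\ep\to0$ in \eqref{gam}, we find that $\gamma_\pm$ are asymptotic to
$$\frac{\lambda^2}{c}\quad\hbox{if $I(k)\sim ck$},\qquad
\frac{(\alpha-1)^{\alpha-1}}{c\,\alpha^\alpha}\cdot\frac{\lambda^{2\alpha}}{L^{\alpha-1}}\quad\hbox{if $I(k)\sim ck^\alpha$, $1<\alpha<2$}.$$
Two questions are left open. We do not prove that $\log T_n/\log n$ converges for fixed $\lambda$, and our upper bound does not cover $\alpha\ge2$.

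Section 2 treats stars and strings, Section 3 trees, and Section 4 finite graphs. From now on $\lambda$ is small enough in terms of $\mu$ and $\ep$. Constants $c,C$ depend at most on $\mu$, while $C_\lambda$ may also depend on $\lambda$ and $\ep$. None depends on $n$.

\section{Results for stars and strings of stars}

In the first two lemmas the graph is a star with $k$ leaves, and $x=\lambda^2k\ge L$. Let $v=\lambda/(1+\lambda)$.

\begin{lemma}\label{life}
Starting from all vertices infected, the process dies out by time $t$ with probability at most $e\,x\,t\,e^{-(1-3\lambda)x}$.
\end{lemma}

\begin{proof}
As in \cite{CD,HD}, let $X_s$ be the number of infected leaves when the center has been infected for a total time $s$. On this clock the leaves are independently infected at rate $\lambda$ and cured at rate 1. In addition, at rate 1 the center recovers and $N$ leaves are lost, where $P(N=j)=v(1-v)^j$. The process dies if $N\ge X_s$, which has probability $(1-v)^{X_s}$. The clock runs no faster than real time. So with $u=(1-1/x)(1-v^2)v\le v$, the probability we want is at most
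\begin{equation}\label{haz}
\int_0^tE\big[(1-u)^{X_s};\hbox{ alive at $s$}\big]\,ds.
\end{equation}

Fix $s$. If the center never recovered, a healthy leaf and an infected leaf would be infected $h$ units of time later with probabilities
$$p_0(h)=v(1-e^{-(1+\lambda)h}),\qquad p_1(h)=p_0(h)+e^{-(1+\lambda)h}.$$
Let $a_r=1-up_1(s-r)$, $b_r=1-up_0(s-r)$, and $M_r=a_r^{X_r}b_r^{k-X_r}$. Set $M_r=0$ after the process has died. The flips of the leaves give $M_r$ no drift, and $M_s$ is the variable in \eqref{haz}. A loss of $N$ leaves multiplies $M_r$ by at most $(b_r/a_r)^N$. Since $b_r\ge1-v^2$,
$$a_r/b_r\ge1-w_r,\quad\hbox{where}\quad w_r=(1-1/x)\,v\,e^{-(s-r)}.$$
Summing a geometric series gives $E(1-w)^{-N}-1\le w/(v-w)$ for $0\le w<v$. Therefore
$$EM_s\le M_0\exp\left(\int_0^s\frac{w_r}{v-w_r}\,dr\right)\le xM_0.$$
Finally $p_1\ge v$, so $M_0\le e^{-kuv}$, and $kuv\ge(1-3\lambda)x-1$.
\end{proof}

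\begin{lemma}\label{center}
For any initial state, the probability that the process is alive at time $t$ and the center is healthy for more than a third of $[0,t]$ is at most $Cke^{-t/24}$.
\end{lemma}

\begin{proof}
Suppose the center is healthy and $j$ leaves are infected. Put $y=\lambda j$, and let $V\le\infty$ be the time until the center is reinfected. A given leaf sends an arrow before it recovers, and before time $s$, with probability $p_0(s)\ge\lambda(s\wedge1)/4$. So the density of $V$ is at most $2ye^{-s}e^{-y(s\wedge1)/4}$. Integrating,
$$E[e^{V/2};V<\infty]\le1+C/(1+y).$$

Let $V_0,U_1,V_1,U_2,\ldots$ be the lengths of the successive healthy and infected periods of the center, with $V_0=0$ if it starts infected. Given the past and $U_i$, the number of infected leaves at the end of the $i$th infected period dominates a Binomial$(k,p_0(U_i))$ variable. Thus the corresponding $y$ tends to $\infty$ in probability as $x\to\infty$, uniformly in the past. Since $U_i$ is exponential with mean 1,
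$$E\big[e^{V_i/2-U_i/8};V_i<\infty\,\big|\,\hbox{past}\big]\le 8/9+o(1)\le0.9.$$

Now suppose the event in the lemma occurs. If the center is healthy throughout $[11t/12,t]$, then some leaf has no recovery mark in that interval. This has probability at most $ke^{-t/12}$. Otherwise the healthy periods completed by time $t$ have total length at least $t/4$. So for some $N\ge0$ the times $V_0,\ldots,V_N$ are finite and
$$V_0/2+\sum_{i=1}^N(V_i/2-U_i/8)\ge t/8-t/12=t/24.$$
By Markov's inequality this has probability at most $C\sum_N(0.9)^Ne^{-t/24}$.
\end{proof}

\mn
{\bf Proof of Theorem \ref{string}.} Let $h=100x/\lambda$ and $\rho_0=2e\,x\,h\,e^{-(1-3\lambda)x}$. Our assumption on $x$ gives $e^{-x}\le\rho_0\le\lambda^{\ep/2}$.

\mn
{\bf Step 1. Blocks.} Number the stars $1,\ldots,m$. For $j\ge0$ call the site $(i,j)$ {\it good} if the following two conditions hold, and {\it bad} otherwise.

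\mn
(a) There is an infection path inside star $i$ from time $jh$ to time $(j+2)h$.

\mn
(b) Let $s=(j+1)h$ and $|i'-i|\le1$. Whenever $(y,s)$ is connected inside star $i$ to time $s+h$, and time $s$ is connected inside star $i'$ to $(y',s+h)$, there is an infection path from $(y,s)$ to $(y',s+h)$.

\medskip
Condition (b) is modeled on the coupling events in \cite{MMVY}. By Lemma \ref{life}, (a) fails with probability at most $\rho_0$.

For (b), apply Lemma \ref{center} to the process in star $i$ started from $(y,s)$ and to the dual in star $i'$ started from $(y',s+h)$. If both survive and each occupies its center for two thirds of the time, then they do so simultaneously for time at least $h/3$. When $i=i'$ they meet. When $i\ne i'$ any arrow from center $i$ to center $i'$ during this time connects them, and these arrows are independent of the two processes. Since $k\le xe^{2x}$, condition (b) fails with probability at most
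$$3(k+1)^2\big(2Cke^{-h/24}+e^{-\lambda h/3}\big)\le e^{-9x}\le\rho_0^9.$$

Say that a site is {\it reached} if it is the end of a path of good sites that starts in row 0 and takes steps $(i,j)\to(i',j+1)$ with $|i'-i|\le1$. For each good site choose a path as in (a). By (b) and induction, the position at time $(j+1)h$ of the path chosen for a reached site $(i,j)$ is infected. It is therefore enough to bound the probability that no site in row $N=\lceil t\rceil$ is reached.

\mn
{\bf Step 2. Contours.} We use the contour argument of \cite{Dur}, keeping track of the columns. Add a row $-1$ of reached sites and draw every site as a unit square. Orient each side that separates a reached square from an unreached one so that the reached square is on its right. If nothing in row $N$ is reached, then some path of distinct oriented sides crosses the strip from left to right. There are at most $(N+1)3^\ell$ possible paths of length $\ell$.

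The square above a rightward step is bad, so the path identifies a bad site in every column. Along a maximal vertical run, all the unreached squares except possibly the lowest are bad. Leftward steps are fewer than rightward ones, every vertical run follows a horizontal step, and each square is counted at most three times. Hence the path identifies at least $\ell/12$ bad sites.

The states of sites at mutual $\ell^\infty$ distance at least 3 are independent. So a given path occurs with probability at most $(2\rho_0)^{\ell/108}$. If $\ell>216m$ and $\lambda$ is small, then $3^\ell(2\rho_0)^{\ell/108}\le2^{-\ell}(2\rho_0)^m$.

For shorter paths we use only one bad site from each column. Let $A$ be the set of columns in which this site violates (b). At least $|A|/3$ of these columns are at mutual distance at least 3. At least $m-3|A|$ columns are neither in $A$ nor next to $A$, and in them (a) fails. All of these failures are independent, so together they have probability at most $\rho_0^{3|A|}\rho_0^{m-3|A|}=\rho_0^m$. Summing over $A$ and over the paths gives the bound $(N+1)(C\rho_0)^m$. \qed

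\medskip
The next lemma chooses the degree for both of our lower bounds.

\begin{lemma}\label{choice}
There is a $k>L/\lambda^2$ such that Theorem \ref{string} applies to $H_{m,k-2}$, and the resulting $\rho$ satisfies $\log(1/\rho)>\gamma_-(I(k)+2L)$.
\end{lemma}

\begin{proof}
Let $a=(1+\ep)L/\lambda^2$ and choose $k>a$ with $(k-a)/I(k)\ge(1-\eta/4)\Gamma(a)$. Then $x=\lambda^2(k-2)\ge(1+\ep/2)L$. Using $2\log x\le\eta x/8+2\log(16L^2)$, we get
$$\log(1/\rho)\ge(1-\eta/4)\lambda^2k-L-O(\log L)\ge(1-\eta/4)\lambda^2(k-a).$$
By \eqref{hyp}, $I(k)\ge cL/\lambda^2$, so $2L\le\eta I(k)/4$. The result follows since $(1-\eta/4)^2>(1-\eta)(1+\eta/4)$.
\end{proof}

\section{Proofs of results for Galton-Watson trees}

For a graph $H$, let $g_H(y,z)$ be the expected total time that $z$ is infected in the process on $H$ started from $\{y\}$. Duality implies $g_H(y,z)=g_H(z,y)$. Put $\chi_H(y)=\sum_zg_H(y,z)$.

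\mn
{\bf A recursion for finite trees.} A {\it branch} at a vertex $w$ is a finite tree $T_c$ whose only connection to the rest of the graph is an edge from its root $c$ to $w$. We say that the branch {\it covers time $s$ at age $t$} if there is an infection path in $T_c$ that
\begin{itemize}
\item begins in $T_c\times\{s-t\}$, or begins with an arrow $w\to c$ during $[s-t,s]$, and
\item ends with an arrow $c\to w$ after time $s$.
\end{itemize}
Let $q_c(t)$ be the probability that there is no such path. It is nondecreasing in $t$. Covering events for different branches are independent, and they do not involve the recovery marks at $w$.

\begin{lemma}\label{trial}
Consider a connected graph $S$ with $|S|$ vertices and at most $|S|$ edges, to which branches have been attached. Let $\pi=2^{-|S|}\prod_cq_c(4L)$. For any initial state, the total time during which $S$ contains an infected vertex is stochastically at most $5LN$, where $P(N>j)=(1-\pi)^j$.
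\end{lemma}

\begin{proof}
With probability at least $(1-e^{-1})^{|S|}e^{-2\lambda|S|}\ge2^{-|S|}$, every $w\in S$ has a recovery mark in $[4L,4L+1]$ and no edge of $S$ has an arrow in that interval. Let $s_w$ be the first such mark at $w$. Given these marks, with probability at least $\prod_cq_c(4L)$, for every $w$ no branch at $w$ covers time $s_w$ at age $s_w$.

On this event no $w$ is infected after time $s_w$. To see this, consider the first violation. The infection cannot come from $S$, because there are no arrows in $S$ during $[4L,4L+1]$, and after that $S$ is healthy. So it comes from a branch at $w$. Its path has been in the branch since time 0, or since it left $w$ at some time before $s_w$. Either way the branch covers $s_w$, a contradiction.

Thus with probability at least $\pi$ nothing in $S$ is infected after time $5L$. If this trial fails, start another at the first time after $5L$ at which $S$ contains an infection, and so on. The strong Markov property completes the proof.
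\end{proof}

Let $\kappa=100\lambda L$. For a vertex $c$ of a finite rooted tree, let $T_c$ consist of $c$ and its descendants. Working up from the leaves, define
\begin{equation}\label{rec}
Y_c=\prod_{c'\ \mathrm{child\ of}\ c}(1+\sigma_{c'}),\qquad \sigma_c=\lambda^2(1+\kappa)+\kappa(Y_c-1).
\end{equation}
A star with $k$ leaves has $\log Y\approx\lambda^2k$, and a large $Y$ loses a factor $\kappa$ when it is passed to the parent. These are the two effects seen in Theorem \ref{string}.

\begin{lemma}\label{cover}
Let $\phi(t)=\max(1,\lambda^{-2}e^{-t/2})$.

\noindent
(i) In the process on $T_c$, from any initial state, the expected total time that $c$ is infected is at most $K_c=10LY_c$.

\noindent
(ii) If $T_c$ is a branch, then $1/q_c(t)\le1+\sigma_c\phi(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Suppose (ii) holds for the children of $c$. Since $\phi(4L)=1$, Lemma \ref{trial} applies to $S=\{c\}$ with $\pi\ge1/(2Y_c)$. This proves (i).

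For (ii), run the process $\xi$ on $T_c$ from all vertices infected at time $-t$, and let the arrows from the parent infect $c$ until time 0. If $O$ is the total time that $c$ is infected after time 0, then $q_c(t)=Ee^{-\lambda O}$. By Lemma \ref{trial},
\begin{equation}\label{heavy}
1/q_c(t)\le1+(e^{5\lambda L}-1)/\pi\le1+12\lambda LY_c.
\end{equation}
This gives (ii) when $Y_c\ge2$.

Suppose now that $Y_c<2$, and let $\Sigma=\sum_{c'}\sigma_{c'}\le Y_c-1<1$. By induction, the probability that some branch at $c$ covers a given time at age $r$ is at most $\Sigma\phi(r)$. We use this three times.

First, the infections in $\xi_0\setminus\{c\}$ can reach $c$ only if time 0 is covered at age $t$. Applying (i) at the time of their first arrival, they contribute at most $\Sigma\phi(t)K_c$ to $EO$.

Second, start from $c$ alone. It is reinfected after its first recovery only if the time of that recovery is covered by a path that begins with an arrow from $c$. Such a path covers at every large age, so this has probability at most $\Sigma$. Hence $g_{T_c}(c,c)\le1+\Sigma K_c$.

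Third, let $-r$ be the last recovery mark at $c$ before time 0, so that $r$ is exponential with mean 1. If $c\in\xi_0$, then $r\ge t$, or the parent sends an arrow during $[-r,0]$, or time $-r$ is covered at age $t-r$. We have $\phi(t-r)\le e^{r/2}\phi(t)$ and $e^{-t}\le\lambda^2\phi(t)$, so
$$P(c\in\xi_0)\le e^{-t}+\lambda+\int_0^te^{-r}\Sigma\phi(t-r)\,dr\le(\lambda+\lambda^2+2\Sigma)\phi(t).$$

Putting the three estimates together and using $K_c\le20L$,
$$EO\le\Sigma\phi(t)K_c+P(c\in\xi_0)\,g_{T_c}(c,c)\le(\lambda+\lambda^2+82L\Sigma)\phi(t).$$
Since $1-q_c(t)\le\lambda EO$, another use of \eqref{heavy} gives
$$1/q_c(t)-1\le(1+24\lambda L)\,\lambda EO\le\sigma_c\phi(t).\qedhere$$
\end{proof}

\begin{lemma}\label{path}
Let $T$ be a finite tree with root $o$, and let $o=y_0,y_1,\ldots,y_j=y$ be the path to $y$. Then
$$g_T(o,y)\le10L\,(2\kappa)^j\prod_c(1+\sigma_c),$$
where $c$ runs over the children of $y_0,\ldots,y_j$ that are not on the path.
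\end{lemma}

\begin{proof}
Let $h_i$ be the probability that the process started from $y$ ever infects $y_i$. Duality and Lemma \ref{cover}(i) give $g_T(o,y)\le10LY_oh_0$.

Until it reaches $y_{i-1}$, the process stays in $T_{y_i}$. So Lemma \ref{cover}(i) also gives $h_{i-1}\le h_i\min(1,\kappa Y_{y_i})$. From \eqref{rec} we have $\sigma_c\le\kappa Y_c$, and hence
$$(1+\sigma_c)\min(1,\kappa Y_c)\le2\kappa Y_c.$$
Let $\Pi_i$ be the product of $1+\sigma_c$ over the children of $y_i$ that are off the path. Then $Y_{y_{i-1}}=\Pi_{i-1}(1+\sigma_{y_i})$, so
$$Y_{y_{i-1}}h_{i-1}\le2\kappa\,\Pi_{i-1}Y_{y_i}h_i.$$
Iterate this and note that $Y_{y_j}h_j=\Pi_j$.
\end{proof}

\mn
{\bf Moments.} Let $D$ be the number of children of a vertex of $\T$ other than the root. Let $\T'$ be the Galton-Watson tree in which the root also has this offspring distribution. With $a=(1-\ep)L/\lambda^2$, define $p$, $\beta$ and $\beta_1$ by
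$$1/p=(1+\eta/2)\lambda^2\Gamma(a),\qquad\beta=p\lambda^2,\qquad\beta_1=(1+\eta/4)\beta.$$
Note that $1/p<\gamma_+$.

\begin{lemma}\label{mom}
The following bounds hold for the trees cut off at any finite depth, with $C_\lambda$ independent of the depth.

\noindent
(i) At the root of $\T'$, $E(1+\sigma)^p\le e^{\beta_1}$.

\noindent
(ii) For both $\T$ and $\T'$, $E\sum_{|y|=j}g(o,y)^p\le C_\lambda\lambda^{\ep pj/4}$, where $|y|$ is the depth of $y$.
\end{lemma}

\begin{proof}
We begin with some consequences of \eqref{hyp}. Its first part shows that $\Gamma(a)\le C$, and taking $k=\lceil2a\rceil$ in \eqref{gam} bounds $\Gamma(a)$ from below. So
$$c\le\beta\le\lambda^{-2(\alpha-1)+o(1)}.$$
The definition of $\Gamma$ gives $I(k)\ge(1+\eta/2)\beta(k-a)$ for all $k$. Since $\beta a=(1-\ep)pL$,
\begin{equation}\label{M}
M:=(1+1/\bar d)\sum_k(1+k^2)\mu_ke^{\beta_1k}\le CL^6e^{(1+\eta/2)\beta a}\le\lambda^{-(1-\ep/2)p}.
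\end{equation}
Let $\Lambda(s)=\log Ee^{sD}$. Then $\Lambda(s)\le Cs$ for $0\le s\le c$. If $\alpha>1$, we also have $\Lambda(s)\le s^{1+1/(\alpha-1)+o(1)}$ as $s\to\infty$. Consequently, for fixed $\delta>0$,
\begin{equation}\label{Lam}
s=\beta\lambda^{\delta+o(1)}\quad\hbox{implies}\quad\Lambda(s)\le s\lambda^{-\omega(\delta)+o(1)}.
\end{equation}
Here $\omega(\delta)=\max(0,2-\delta/(\alpha-1))$, and $\omega=0$ if $\alpha=1$. We always have $\omega(\delta)<2$, and we have $\omega(1)<1$ because $\alpha<2$.

We prove (i) by induction on the depth. Let $Y$ be the value at the root. If (i) holds for the children, or there are none, then \eqref{M} and Jensen's inequality give
\begin{equation}\label{Ymom}
EY^p\le\lambda^{-(1-\ep/2)p},\qquad EY^r\le e^{\Lambda(2r\lambda^2)}\quad\hbox{for $0\le r\le p$}.
\end{equation}
By \eqref{rec}, $(1+\sigma)^p\le e^{(1+\kappa)\beta}W$, where $W=(1+\kappa(Y-1))^p$. We split $EW$ into three parts, with $y_0=\lambda^{-1+\ep/4}$.

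When $Y\le2$ we have $W\le Y^{2\kappa p}$. By \eqref{Ymom} and \eqref{Lam} with $\delta=1$, this part is at most
$$e^{\Lambda(4\kappa\beta)}\le\exp\big(\beta\lambda^{1-\omega(1)+o(1)}\big).$$

When $2<Y\le y_0$, let $r=p\lambda^{\ep/8}$. Then $\log W\le p\kappa y_0=o(r)$. By \eqref{Lam} with $\delta=\ep/8$ we have $\Lambda(2r\lambda^2)=o(r)$, so $P(Y>2)\le2^{-r}e^{o(r)}$. This part is at most $e^{-r/2}$.

When $Y>y_0$ we have $W\le(2Y/y_0)^p$. By \eqref{Ymom}, this part is at most $(2\lambda^{\ep/4})^p$.

Since $\beta\ge c$ and $r\ge c/\lambda$, adding the three parts gives $EW\le e^{\eta\beta/8}$. As $\kappa\le\eta/8$, this proves (i).

For (ii), raise the bound of Lemma \ref{path} to the power $p$ and sum over $y$. The subtrees hanging off the path are independent. By (i), each of the $j+1$ vertices on the path, together with the choice of the next vertex, contributes a factor of at most $M$. The total is at most $(10L)^p(2\kappa)^{pj}M^{j+1}$, and $2\kappa\lambda^{-1+\ep/2}\le\lambda^{\ep/4}$.
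\end{proof}

We also need a standard bound on generation sizes $Z_j$. Choose $c>0$ and $b\ge2$ so that both offspring distributions of $\T$ have moment generating function at most $e^{bc}$ at $c$. Jensen's inequality gives $E[e^{sZ_{j+1}}\,|\,Z_j]\le e^{bsZ_j}$ for $0\le s\le c$. Iterating,
\begin{equation}\label{gen}
E\exp(cZ_j/b^j)\le\exp(cZ_0).
\end{equation}

\mn
{\bf Proof of Theorem \ref{tree}, upper bound.} Since $p-1/\gamma_+\ge p\eta/3>1$, there is an integer $m$ with $1/\gamma_+<m<p$. By monotone convergence Lemma \ref{mom}(ii) holds on the infinite tree. By \eqref{gen}, every $L^r$ norm of $Z_j$ is $O(b^j)$. Now
$$\chi(o)\le\sum_jZ_j\max_{|y|=j}g(o,y),$$
and $b\lambda^{\ep/4}<1$. H\"older's inequality therefore gives $E\chi(o)^m<\infty$.

Split $[0,t]$ into $m$ intervals and sum over the positions of an infection path at the division points. Integrating over the lengths of the intervals,
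$$\int_0^\infty\frac{t^{m-1}}{(m-1)!}\,E|\xi_t|\,dt\le E\sum_{y_1,\ldots,y_m}g(o,y_1)\cdots g(y_{m-1},y_m).$$
The right side equals $E[\chi(X_0)\cdots\chi(X_{m-1})]$, where $X_i$ is the Markov chain on $\T$ with $X_0=o$ and transition probability $g(y,z)/\chi(y)$.

The tree $\T$ is unimodular and $g$ is symmetric. By the mass transport principle \cite{AL}, if the law of $\T$ is biased by $\chi(o)$, then the tree seen from $X_i$ has the same law for every $i$. So by H\"older's inequality the last expectation is at most $E\chi(o)^m$. Since $P(\tau>t)$ is nonincreasing and at most $E|\xi_t|$, we conclude that $P(\tau>t)\le C_\lambda t^{-m}$.

\mn
{\bf Lower bound.} Take $k$ and $\rho$ from Lemma \ref{choice}, and let $m$ be the least integer with $(t+2)\rho^m\le1/2$. Each vertex has degree at least $k$ with probability at least $e^{-I(k)}$. So with probability at least $e^{-mI(k)}$, the tree contains a copy of $H_{m,k-2}$ whose path starts at the root.

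By Theorem \ref{string} and additivity, there is a vertex of this copy from which the process survives for time $t$ with probability at least $1/(2mk)$. The infection is pushed from the root to that vertex with probability at least $(\lambda/(1+\lambda))^m\ge e^{-2Lm}$. Thus
$$P(\tau>t)\ge e^{-m(I(k)+2L)}/(2mk).$$
Since $m\sim\log t/\log(1/\rho)$, Lemma \ref{choice} completes the proof. \qed

\section{Proofs of results for finite graphs}

Let $G$ be the configuration model. Loops and double edges count as cycles, and $B(y,r)$ is the subgraph induced by the vertices within distance $r$ of $y$.

\subsection{Lower bound}

Take $k$ and $\rho$ from Lemma \ref{choice}, and let $m=\lfloor(\log n-4\log\log n)/I(k)\rfloor$. Condition on the degrees. With high probability, a fraction at least $2e^{-I(k)}$ of the half-edges belong to vertices of degree at least $k$.

Start at an unused vertex of degree at least $k$ and pair one of its half-edges. If this leads to an unused vertex of degree at least $k$, continue from there. Otherwise stop and begin a new trial. A trial succeeds when it has produced a path of $m$ vertices.

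The first $n/\log^2n$ trials use $o(n)$ vertices, and with high probability these carry $o(n)$ half-edges. So each trial succeeds with conditional probability at least $e^{-mI(k)}\ge(\log n)^4/n$. With high probability one of them does.

Now pair $k-2$ more half-edges at each vertex of the first successful path. There are $O(\log n)$ of these, and the maximum degree is $O(\log n)$. So with high probability they lead to distinct vertices off the path. Then $G$ contains $H_{m,k-2}$, and by Theorem \ref{string} and Lemma \ref{choice},
$$P(T_n<n^{\gamma_-}\,|\,G)\le(n^{\gamma_-}+2)\rho^m\to0.$$

\subsection{Upper bound}

As in \cite{BNNS,NNS,NS}, we run the process in a small region and start a new process whenever the infection leaves it. The geometric facts we need are standard.

\begin{lemma}\label{geom}
There are $b,c_1>0$, depending only on $\mu$, such that the following hold with high probability for every vertex $y$.

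\noindent
(i) For $j\le c_1\log n$, the vertices at distance $j$ from $y$ have total degree at most $(\log n)^2b^j$.

\noindent
(ii) The ball $B(y,c_1\log n)$ has at most $n^{1/5}$ vertices and at most one cycle.
\end{lemma}

\begin{proof}
With high probability the degrees satisfy $\sum d_i\ge n\bar d/2$ and $\sum d_ie^{cd_i}\le Cn$, so that $\max d_i\le C\log n$. Condition on them and explore from $y$ one generation at a time. Stop when the vertices found have more than $n^{1/5}$ half-edges.

Until then, the degree of each new vertex has a bounded conditional exponential moment. The argument for \eqref{gen} shows that the bound in (i) fails before or at the time we stop with probability $O(n^{-2})$. If $b^{c_1\log n}\le n^{1/6}$, that bound keeps the exploration from stopping early. Each pairing closes a cycle with probability $O(n^{-4/5})$, so two of them do with probability $O(n^{-6/5})$. Now sum over $y$.
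\end{proof}

Let $F$ be the event that the conclusions of Lemma \ref{geom} hold and $\sum d_i\ge n\bar d-n^{2/3}$. Put
$$R=\left\lceil\frac{\log n}{p\sqrt L}\right\rceil\le\frac{c_1}{2}\log n,\qquad\theta=\lambda^{\ep/5}.$$
To each vertex $y$ we will assign an induced subgraph $B_y$ containing it. Let
$$e(y)=\lambda\sum_{z\in B_y}g_{B_y}(y,z)\,\#\{\hbox{edges from $z$ that leave $B_y$}\}$$
be the expected number of infections that the process on $B_y$ sends out. Our goal is to show that with high probability, for every $y$,
\begin{equation}\label{goal}
\chi_{B_y}(y)\le n^{1/p}(\log n)^4,\qquad e(y)\le1/2.
\end{equation}

We compare with trees by counting. Given degrees with $\sum d_i\ge n\bar d-n^{2/3}$, any $m\le n^{1/5}$ specified pairs of half-edges are all joined with probability at most $2(n\bar d)^{-m}$. A child of degree $k$ has at most $n$ possible labels and $k$ choices for the half-edge that leads to its parent. So it contributes $k\mu_k/\bar d$ to an expected number of copies, which is its weight in $\T$. The conditioning on an even sum costs only a constant factor.

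\mn
{\bf Balls without a cycle.} If $B(y,R)$ is a tree, let $B_y=B(y,R)$. By the count just made and Lemma \ref{mom}(ii),
$$E\Big[\sum_y\sum_{z\in B_y}\big(g_{B_y}(y,z)\,\theta^{-\mathrm{dist}(y,z)}\big)^p;F\Big]\le C_\lambda n,$$
where the first sum is over these $y$. So with high probability, for all of them,
$$g_{B_y}(y,z)\le(n\log n)^{1/p}\theta^{\mathrm{dist}(y,z)}.$$
Since $b\theta<1/2$, Lemma \ref{geom}(i) gives the first bound in \eqref{goal}. It also gives $e(y)\le n^{1/p}(\log n)^3(b\theta)^R$. This tends to 0, because $\log(1/b\theta)\ge2\sqrt L$ and so $(b\theta)^R\le n^{-2/p}$.

\mn
{\bf Balls with a cycle.} Otherwise $B(y,R)$ contains a subgraph $S$, with at most $2R+1$ vertices, that consists of a cycle and a possibly trivial path joining it to $y$. Let $B_y$ be induced by the vertices within distance $R$ of $S$. On $F$, it consists of $S$ and branches $T_c$. Put
$$\Pi=\prod_c(1+\sigma_c),\qquad\Xi=\sum_c\sum_{z\in T_c}\big(g_{T_c}(c,z)\,\theta^{-\mathrm{dist}(c,z)}\big)^p.$$

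A graph $S$ with $s$ vertices has $s$ edges, so the powers of $n$ cancel when we count its copies. It has at most $s$ possible shapes. A vertex of $S$ with degree $k$ in $G$ contributes at most $k^3\mu_k/\bar d$ and carries at most $k$ branches. The branches are weighted as independent truncated copies of $\T'$.

Lemma \ref{mom}(i) gives $E(1+\sigma)\le e^{2\lambda^2}$. Together with Lemma \ref{mom}(ii), this shows that
$$E\Big[\sum_S\Pi;F\Big]\le C_1^R,\qquad E\Big[\sum_S\Xi;F\Big]\le C_\lambda C_1^R,$$
where $C_1\ge1$ depends only on $\mu$. Hence with high probability $\Pi$ and $\Xi$ are at most $(2C_1)^R$ for every $S$.

For $w\in S$, Lemmas \ref{trial} and \ref{cover} give $g_{B_y}(y,w)\le5L\,2^{|S|}\Pi$. If $z$ is in a branch $T_c$ at $w$, then decomposing at the last entrance to the branch gives
$$g_{B_y}(y,z)\le\lambda\,g_{B_y}(y,w)\,g_{T_c}(c,z).$$
So for large $n$ we have $g_{B_y}(y,z)\le C_2^R\theta^{\mathrm{dist}(z,S)}$ for all $z\in B_y$, where $C_2$ depends only on $\mu$. For small $\lambda$ we have $C_2b\theta<1/2$ and $\log C_2\le\sqrt L/2$, and the second inequality gives $C_2^R\le C_2n^{1/(2p)}$. Applying Lemma \ref{geom}(i) at each vertex of $S$ now proves \eqref{goal}.

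\mn
{\bf Completion of the proof.} Fix a graph for which \eqref{goal} holds. Let $\chi^*=\max_y\chi_G(y)$, which is finite since $G$ is finite. An infection path from $y$ either stays in $B_y$ or has a first arrow out of it. So $\chi_G(y)\le\chi_{B_y}(y)+e(y)\chi^*$, and hence
$$\chi^*\le2n^{1/p}(\log n)^4.$$
Let $\xi^y_t$ be the process started from $\{y\}$, and let $f(t)=\int_t^\infty E|\xi^y_s|\,ds$. The Markov property and additivity give $f(t)\le\chi^*E|\xi^y_t|=-\chi^*f'(t)$. Therefore
$$P(\xi^y_{t+1}\ne\emptyset)\le f(t)\le\chi^*e^{-t/\chi^*}.$$
Take $t=3\chi^*\log n$ and sum over $y$. With high probability $T_n\le1+6n^{1/p}(\log n)^5$. Since $1/p<\gamma_+$, this proves Theorem \ref{graph}. \qed

\end{document}
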